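\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{prg}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Lsc}{Lsc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Cs}{\Cu_\sharp}
\newcommand{\Ca}{\Cu^{\mathrm{a}}}
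\newcommand{\lec}{\leq_{\Cu}}

\begin{document}
\title[A classifying unitary Cuntz semigroup]{A unitary Cuntz semigroup that classifies inductive limits of one-dimensional NCCW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine Cantier's unitary Cuntz semigroup $\Cu_1$ to an ordered monoid $\Cs$, defined for all $C^*$-algebras. It is built from the Cuntz semigroup of an extension that kills the $\K_1$-group. We prove a continuity theorem for $\Cs$, and in stable rank one we recover from it both $\Cu_1$ and the continuity of $\Cu_1$. We then show that $\Cs$ classifies $^*$-homomorphisms from any sequential inductive limit of one-dimensional NCCW complexes to any $C^*$-algebra of stable rank one. This removes the $\K_1$ hypothesis from Robert's theorem and gives a complete invariant for all A$\T$ algebras. Finally, we disprove the conjecture that the Hausdorffized unitary Cuntz semigroup classifies the unitary elements of $\mathrm{AH}_1$-algebras.
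\end{abstract}
\maketitle

\section{Introduction}

Elliott classified the A$\T$ algebras of real rank zero by the ordered group $\K_*=\K_0\oplus\K_1$ \cite{E}. For non-simple algebras with few projections, the Cuntz semigroup takes over the role of $\K_0$. Robert \cite{R} proved that an augmented version of it classifies $^*$-homomorphisms from inductive limits of one-dimensional noncommutative CW (NCCW) complexes to $C^*$-algebras of stable rank one, provided that every building block has trivial $\K_1$-group. He suggested that adding suitable $\K_1$-data might remove this hypothesis; see also \cite[Question 16.7]{GP}.

With this aim, Cantier \cite{C1} introduced the unitary Cuntz semigroup $\Cu_1$. His main theorems say that $\Cu_1$ is a continuous functor from $C^*$-algebras of stable rank one to a category $\Cu^\sim$ of ordered monoids, and that it recovers $\K_*$. The classification results he derives concern algebras of real rank zero. Since then, An and Liu have added total $\K$-theory \cite{AL}, and Cantier has extended the construction and its continuity to arbitrary stable rank and to other group-valued functors \cite{C3}. However, $\Cu_1$ is not a complete invariant for A$\T$ algebras \cite{C5}. A Hausdorffized version was conjectured in \cite{C4} to classify the unitary elements of unital $\mathrm{AH}_1$-algebras, as a first step towards A$\T$ algebras. In another direction, Gong, Jiang and Li classified the AH algebras of bounded dimension whose ideals are generated by projections \cite{GJL}.

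In this paper we construct a refinement of $\Cu_1$ that needs no hypothesis on $\K_1$, on ideals or on projections in order to classify. A \emph{marking} of $A$ is a family $\xi$ of unitaries in $1+A\otimes\KK$. We attach to it an object $\Cs(A,\xi)$ of $\Cu^\sim$, whose isomorphism class depends only on the $\K_1$-classes of these unitaries. Using all unitaries gives a functor $\Cs(A)$ that involves no choices. Two morphisms are \emph{equivalent} if they differ by translations by compact elements, and \emph{approximately equivalent} if this holds approximately on finite sets (Definition \ref{dfn:equiv}).

\begin{thm}\label{thm:A}
The functor $\Cs$, from marked $C^*$-algebras of arbitrary stable rank to $\Cu^\sim$, preserves all inductive limits, and its positive cone is $\Cu$. For every inductive system $(A_i)_{i\in I}$ of $C^*$-algebras, the canonical morphism
\[
\Cu^\sim\text{-}\varinjlim\Cs(A_i)\longrightarrow\Cs(\varinjlim A_i)
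\]
is invertible up to equivalence.
\end{thm}

\begin{thm}\label{thm:B}
There is a functor $H$ from $\Cu^\sim$ to ordered monoids that identifies approximately equivalent morphisms and satisfies $H\circ\Cs\simeq\Cu_1$ on $C^*$-algebras of stable rank one. For such algebras, $H$ carries the inductive limits of Theorem \ref{thm:A} to inductive limits in $\Cu^\sim$.
\end{thm}

These two statements contain Cantier's continuity theorem, and $\Cs$ recovers every invariant that $\Cu_1$ does. The main gain is the following. Let $\NN$ be the class of separable $C^*$-algebras that are stably isomorphic to a sequential inductive limit of one-dimensional NCCW complexes. We write $s_A$ for a strictly positive element of $A$.

\begin{thm}\label{thm:C}
Let $A\in\NN$ and let $B$ be a $C^*$-algebra of stable rank one.

(i) Let $\alpha:\Cs(A)\to\Cs(B)$ be a $\Cu^\sim$-morphism with $\alpha([s_A])\leq[b]$ for some $b\in B_+$. Then $\alpha$ is equivalent to $\Cs(\phi)$ for some $^*$-homomorphism $\phi:A\to B$.

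(ii) Two $^*$-homomorphisms $\phi,\psi:A\to B$ are approximately unitarily equivalent if and only if $\Cs(\phi)$ and $\Cs(\psi)$ are approximately equivalent.
\end{thm}

\begin{cor}\label{cor:D}
Let $A,B\in\NN$, and let $\xi,\eta$ be markings of $A,B$ consisting of one unitary from each $\K_1$-class. Then $A\simeq B$ if and only if there is an isomorphism of ordered monoids $\Cs(A,\xi)\simeq\Cs(B,\eta)$ that sends $[s_A]$ to $[s_B]$.
\end{cor}

The class $\NN$ contains all A$\T$ algebras and all $\mathrm{AH}_d$ algebras; torsion in $\K_1$ is allowed. We also show that the conjecture of \cite{C4} is false (Theorem \ref{thm:counter}). Hence the Hausdorffized unitary Cuntz semigroup cannot replace $\Cs$ in Theorem \ref{thm:C}.

The idea is to realize a stabilization of $A$ as an ideal of an algebra $A_\xi$ with quotient $c_0(X)$, in such a way that the exponential map is onto $\K_1(A)$. For $A\in\NN$ and a suitable $\xi$, Robert's theorem applies to $A_\xi$. A $^*$-homomorphism defined on $A$ extends to $A_\xi$ in many ways, and we show that on Cuntz semigroups any two extensions differ only by compact elements. The description of $\K_1$-classes by extensions is classical (see \cite{Bl}), and enlarging the algebra before applying $\Cu$ is modelled on Robert's use of the unitization. His theorem is the main analytic input.

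Section 2 collects preliminaries. Section 3 constructs $\Cs$ and proves its continuity. Section 4 computes the extension for NCCW complexes, Section 5 compares $\Cs$ with earlier invariants, and Section 6 proves the classification.

\section{Preliminaries}

Tensor products are minimal, and $E^\sim$ is the forced unitization of $E$. We write $\KK(L)$ for the compact operators on a non-zero Hilbert space $L$, $\KK:=\KK(\ell^2\N)$, and $e_{xy}$ for matrix units. Approximate unitary equivalence of maps into $E$ uses unitaries of $E^\sim$.

\subsection{The Cuntz semigroup}

\begin{prg}\textbf{(The category $\Cu^\sim$.)}
In an ordered abelian monoid, $s\ll t$ means that every increasing sequence whose supremum dominates $t$ has a term that dominates $s$. Following \cite{C1}, an object of $\Cu^\sim$ is an ordered abelian monoid $S$ with $0\ll0$ such that: (O1) increasing sequences have suprema; (O2) every element is the supremum of a $\ll$-increasing sequence; (O3) addition preserves $\ll$; (O4) addition preserves suprema of increasing sequences. Morphisms are monoid morphisms that preserve $\leq$, $\ll$ and these suprema.

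We write $S_+:=\{s\mid s\geq0\}$ and $S_c:=\{s\mid s\ll s\}$, and call the elements of $S_c$ \emph{compact}. For $x\in S_+$, put $\infty x:=\sup_n nx$.
\end{prg}

\begin{lma}\label{lma:extend}
Let $S,T\in\Cu^\sim$. Let $S_0\subseteq S$ be a submonoid such that every $s\in S$ is the supremum of a $\ll$-increasing sequence $(s_n)_n$ in $S_0$. Let $\beta:S_0\to T$ be a monoid morphism that preserves the relations $\leq$ and $\ll$ of $S$. Suppose that for $s\in S_0$ the sequence can be chosen with $\beta(s)=\sup_n\beta(s_n)$. Then $\beta$ extends uniquely to a $\Cu^\sim$-morphism on $S$.
\end{lma}

\begin{proof}
If $s\leq t$, then each $s_n$ lies below some $t_k$. So $\bar\beta(s):=\sup_n\beta(s_n)$ is a well-defined order-preserving extension, and it is additive by (O3) and (O4). If $s\ll t$, then $\bar\beta(s)\leq\beta(t_k)\ll\beta(t_{k+1})\leq\bar\beta(t)$ for some $k$. If $s$ is the supremum of an increasing sequence $(z_k)_k$, then each $s_n$ lies below some $z_k$, whence $\bar\beta(s)=\sup_k\bar\beta(z_k)$. Uniqueness is clear.
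\end{proof}

\begin{prg}\label{prg:limits}\textbf{(Inductive limits.)}
Let $(S_i,\sigma_{ij})$ be an inductive system in $\Cu^\sim$, with compatible morphisms $\sigma_i:S_i\to S$. Then $S$ is its inductive limit provided that:

(L1) whenever $s'\ll s$ in $S$, there are $i$ and $t\in S_i$ with $s'\leq\sigma_i(t)\leq s$;

(L2) whenever $t',t,r\in S_i$ satisfy $t'\ll t$ and $\sigma_i(t)\leq\sigma_i(r)$, we have $\sigma_{ij}(t')\leq\sigma_{ij}(r)$ for some $j\geq i$.

Indeed, let $\beta_i:S_i\to T$ be compatible morphisms. By (L2) and (O2), $\sigma_i(t)\leq\sigma_i(r)$ implies $\beta_i(t)\leq\beta_i(r)$, and likewise for $\ll$. So Lemma \ref{lma:extend} applies to $S_0:=\bigcup_i\sigma_i(S_i)$.

Under (L1) and (L2), every $p\in S_c$ is the image of a compact element of some $S_j$. To see this, choose $t_1\ll t_2\ll t_3$ in some $S_i$, all mapped to $p$. By (L2), $t_1$ and $t_2$ agree at a later stage.
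\end{prg}

\begin{prg}\label{prg:cu}\textbf{(Properties of $\Cu$.)}
We use the following standard facts on the Cuntz semigroup of a $C^*$-algebra $E$; see \cite{APT,CEI,GP}.

(a) $\Cu(E)$ is a positively ordered object of $\Cu^\sim$. Applying $\Cu$ to an inductive system and its limit yields maps that satisfy (L1) and (L2).

(b) The inclusion of a full hereditary subalgebra induces an isomorphism on $\Cu$. In particular, we identify $\Cu(E\otimes\KK(L))$ with $\Cu(E)$.

(c) For an ideal $I$ of $E$, the map $\Cu(E)\to\Cu(E/I)$ is surjective with kernel $\Cu(I)$. The image of $s$ lies below that of $t$ if and only if $s\leq t+y$ for some $y\in\Cu(I)$; see \cite{CRS}.

(d) If $s'\ll s\leq t$, there is $z$ with $s'+z\leq t\leq s+z$; see \cite[Lemma 7.1]{RW}.
\end{prg}

\begin{dfn}\label{dfn:equiv}
Let $S,T\in\Cu^\sim$. A \emph{shift} is a monoid morphism $p:S\to T_c$ such that $p(s)=p(t)$ whenever $s\leq t$.

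Two morphisms $\alpha,\beta:S\to T$ are \emph{equivalent}, written $\alpha\sim\beta$, if $\alpha+p=\beta+q$ for some shifts $p,q$. They are \emph{approximately equivalent}, written $\alpha\approx\beta$, if for every finite set of pairs $s'\ll s$ in $S$ there are shifts $p,q$ such that all these pairs satisfy
\[
\alpha(s')+p(s)\leq\beta(s)+q(s)\quad\text{and}\quad\beta(s')+q(s)\leq\alpha(s)+p(s).
\]
A morphism that has an inverse up to $\sim$ is called an \emph{equivalence}.
\end{dfn}

Both are equivalence relations. For the transitivity of $\approx$, interpolate $s'\ll s''\ll s$ and add the shifts. Both are compatible with composition, because the composite of a shift and a morphism, in either order, is a shift. Clearly $\alpha\sim\beta$ implies $\alpha\approx\beta$. Shifts vanish on $S_+$, so approximately equivalent morphisms agree on $S_+$.

\subsection{The stable rank one context}\label{sec:sr1}
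Let $E$ have stable rank one. Then $\Cu(E)_c$ is the Murray--von Neumann monoid $V(E)$, and compact elements cancel from inequalities \cite{RW}. Cuntz comparison of countably generated Hilbert $E$-modules is the same as embeddability \cite[Theorem 3]{CEI}.

We denote Robert's augmented Cuntz semigroup by $\Ca(E)$, to avoid a clash of notation. It consists of the formal differences $y-n[1]$, where $y\in\Cu(E^\sim)$ has image $n<\infty$ in $\Cu(\C)$. It is an object of $\Cu^\sim$ with positive cone $\Cu(E)$, in which the elements of $V(E)$ are invertible \cite[\S3.1]{R}.

A \emph{one-dimensional NCCW complex} is an algebra
\begin{equation}\label{eq:nccw}
\{(f,d)\in C([0,1],F)\oplus D\mid f(0)=\beta_0(d),\ f(1)=\beta_1(d)\},
\end{equation}
where $D,F$ are finite-dimensional and $\beta_0,\beta_1:D\to F$ are $^*$-homomorphisms, not necessarily unital.

Let $\RR$ be the class of separable $C^*$-algebras $E$ of stable rank one with the following property. For every $\sigma$-unital $E'$ of stable rank one, each morphism $\alpha:\Ca(E)\to\Ca(E')$ with $\alpha([s_E])\leq[s_{E'}]$ is induced by a $^*$-homomorphism, unique up to approximate unitary equivalence.

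\begin{thm}[{Robert \cite[Theorems 1.0.1, 3.2.2 and 3.3.1]{R}}]\label{thm:robert}
The class $\RR$ contains the one-dimensional NCCW complexes with trivial $\K_1$-group, and it is closed under sequential inductive limits.

Moreover, given $E\in\RR$, a finite set $\mathcal F\subseteq E$ and $\epsilon>0$, there is a finite set $G\subseteq\Ca(E)$ with the following property. Let $E'$ have stable rank one, and let $\Phi,\Psi:E\to E'$ satisfy $\Ca(\Phi)(g')\leq\Ca(\Psi)(g)$ and $\Ca(\Psi)(g')\leq\Ca(\Phi)(g)$ for all $g'\ll g$ in $G$. Then a unitary conjugate of $\Phi$ is within $\epsilon$ of $\Psi$ on $\mathcal F$.
\end{thm}

When there are enough projections, this can be stated in terms of $\Cu$.

\begin{lma}\label{lma:diff}
Let $E$ have stable rank one, and let $M\subseteq V(E)$ be a submonoid whose projections generate $E\otimes\KK$ as an ideal. Then every element of $\Ca(E)$ has the form $s-p$ with $s\in\Cu(E)$ and $p\in M$. Every element of $\K_0(E)$ has this form with $s\in V(E)$.
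\end{lma}

\begin{proof}
Consider $y-n[1]$. By \ref{prg:cu}(c), $n[1]\leq y+t$ for some $t\in\Cu(E)$. Since $n[1]$ is compact, we may replace $t$ by some $t'\ll t$, and then by some $p\in M$. By \ref{prg:cu}(d), $y+p=n[1]+s$ for some $s$. The image of $s$ in $\Cu(\C)$ is zero, so $s\in\Cu(E)$. If $y$ is compact, then so is $s$, by cancellation.
\end{proof}

\begin{cor}\label{cor:robert}
Let $E\in\RR$, and suppose that $E\otimes\KK$ is generated as an ideal by its projections.

(i) If $E'$ has stable rank one, then every morphism $\alpha:\Cu(E)\to\Cu(E')$ is induced by a $^*$-homomorphism $E\to E'\otimes\KK$.

(ii) The second part of Theorem \ref{thm:robert} holds with $\Cu$ in place of $\Ca$.
\end{cor}

\begin{proof}
(i) Let $E''\subseteq E'\otimes\KK$ be the hereditary subalgebra generated by a representative of $\alpha([s_E])$. Then $\alpha$ takes values in $\Cu(E'')$, and $\alpha([s_E])=[s_{E''}]$. By Lemma \ref{lma:diff}, $s-p\mapsto\alpha(s)-\alpha(p)$ extends $\alpha$ to an ordered monoid morphism $\Ca(E)\to\Ca(E'')$. It preserves suprema and $\ll$, because translation by a suitable $p\in V(E)$ moves a given increasing sequence into the positive cone. Now use that $E\in\RR$.

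(ii) Choose $p\in V(E)$ with $G+p\subseteq\Cu(E)$, and use the set $(G+p)\cup\{p\}$.
\end{proof}

\section{The \texorpdfstring{$\Cs$}{Cu-sharp} semigroup}

In this section, $C^*$-algebras are arbitrary.

\subsection{The extension attached to a marking}
Let $\HH:=\ell^2\Z$. Let $P$ be the projection onto $\ell^2\{1,2,\dots\}$, and let $e_0$ be the projection onto the $0$-th basis vector. Fix a norm-continuous path of unitaries $(W_t)_{t\in[0,1]}$ from $W_0=1$ to the forward bilateral shift $W_1$. Since $W_1(P+e_0)W_1^*=P$, the formula
\[
h(e^{2\pi it}):=W_t(P+te_0)W_t^*\qquad(t\in[0,1])
\]
defines a positive contraction $h\in C(\T)\otimes B(\HH)$. This is the usual loop of spectral flow one. We have $h(1)=P$ and $h-h^2\in C_0(\T\setminus\{1\})\otimes\KK(\HH)$.

Let $\UU(A)$ be the group of unitaries in $1+A\otimes\KK$. Its group of path components is $\K_1(A)$. For $u\in\UU(A)$, functional calculus in the first tensor factor gives an element
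\[
h(u)\in\mathcal A:=(A\otimes\KK)^\sim\otimes B(\HH).
\]
It depends continuously on $u$, and it is a projection modulo the ideal $A\otimes\KK\otimes\KK(\HH)$. We write $\equiv$ for equality modulo this ideal. The maps induced by $\phi:A\to B$ on $\UU(A)$ and on $\mathcal A$ are again denoted by $\phi$.

\begin{lma}\label{lma:W}
If $u,v\in\UU(A)$ have the same $\K_1$-class, there is a unitary $w\in\mathcal A$ with $wh(u)w^*\equiv h(v)$. For fixed $v$, these unitaries can be chosen so that $w\to1$ as $u\to v$.
\end{lma}

\begin{proof}
A path from $u$ to $v$ gives a path of projections in the quotient of $\mathcal A$. Its endpoints are conjugate by a product of exponentials $e^{ik}$, and these lift. If $u$ is close to $v$, a single exponential with $\Vert k\Vert$ small suffices.
\end{proof}

\begin{dfn}
A \emph{marking} of $A$ is a map $\xi:X\to\UU(A)$, where $X$ is a non-empty set. It is \emph{full} if $x\mapsto[\xi(x)]$ maps $X$ onto $\K_1(A)$. The \emph{canonical marking} is the identity map of $\UU(A)$. Inside $\mathcal A\otimes\KK(\ell^2X)$, put
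\[
J_\xi:=A\otimes\KK\otimes\KK(\HH)\otimes\KK(\ell^2X),\qquad h_x:=h(\xi(x))\otimes e_{xx}.
\]
Let $A_\xi$ be the $C^*$-algebra generated by $J_\xi$ and the $h_x$.
\end{dfn}

Modulo $J_\xi$, the $h_x$ are pairwise orthogonal projections. They are non-zero, as one sees by applying the canonical character of $(A\otimes\KK)^\sim$. So we have an exact sequence
\begin{equation}\label{eq:ext}
0\longrightarrow J_\xi\longrightarrow A_\xi\overset{\pi}{\longrightarrow}c_0(X)\longrightarrow0.
\end{equation}

\begin{rmk}\label{rmk:classes}
Let $\xi,\xi'$ be markings on $X$ with $[\xi(x)]=[\xi'(x)]$ for all $x$, and take unitaries $w_x$ from Lemma \ref{lma:W}. Conjugation by the multiplier $\sum_xw_x\otimes e_{xx}$ is an isomorphism $A_\xi\simeq A_{\xi'}$. It induces the identity on $c_0(X)$ and on $\Cu(J_\xi)=\Cu(A)$.
\end{rmk}

We call $\deg:=\Cu(\pi)$ the \emph{degree}. The free abelian monoid $\N[X]$ is the set of compact elements of $\Cu(c_0(X))$.

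\begin{prop}\label{prop:ext}
(i) If $A$ has stable rank one, then so does $A_\xi$.

(ii) If the classes $[\xi(x)]$ generate $\K_1(A)$, then $\K_1(A_\xi)=0$.

(iii) Let $\xi$ be full. For each $x\in X$ there are $x'\in X$ and a projection in $M_2(A_\xi)$ of degree $x+x'$. These projections generate $M_2(A_\xi)$ as an ideal.
\end{prop}

\begin{proof}
(i) The ideal and the quotient in \eqref{eq:ext} have stable rank one, and the index map vanishes because $\K_1(c_0(X))=0$. This suffices by \cite[Proposition 4]{LR}.

(ii) The loop $\exp(2\pi ih)$ is $t\mapsto1+(e^{2\pi it}-1)W_te_0W_t^*$. Its determinant has winding number one. By naturality, the exponential map of \eqref{eq:ext} sends $x$ to $[\xi(x)]$, up to a sign convention. The six-term sequence gives the claim.

(iii) Put $x_1:=x$, and choose $x_2=x'$ with $[\xi(x')]=-[\xi(x)]$. Then $\diag(\xi(x),\xi(x'))$ is homotopic to $1$. As in Lemma \ref{lma:W}, some unitary conjugate $r\in M_2(\mathcal A)$ of $\diag(1\otimes P,1\otimes P)$ satisfies $r\equiv\diag(h(\xi(x)),h(\xi(x')))$. So $\sum_{j,k}r_{jk}\otimes e_{x_jx_k}\otimes e_{jk}$ is a projection in $M_2(A_\xi)$ of degree $x+x'$. It acts as a unit on a conjugate of a corner $A\otimes e$ of $M_2(J_\xi)$, with $e$ of rank one. Hence the ideal it generates contains $M_2(J_\xi)$. As $x$ varies, the images of these projections generate $M_2(c_0(X))$ as an ideal.
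\end{proof}

\subsection{The \texorpdfstring{$\Cs$}{Cu-sharp}-semigroup}
From now on, we write $\lec$ for the order of $\Cu(A_\xi)$.

\begin{dfn}
We define $\Cs(A,\xi):=\{s\in\Cu(A_\xi)\mid\deg s\in\N[X]\}$, with the addition of $\Cu(A_\xi)$ and the order
\[
s\leq t\quad\Longleftrightarrow\quad s\lec t\ \text{ and }\ \deg s=\deg t.
\]
For the canonical marking we write $\Cs(A)$.
\end{dfn}

\begin{prop}\label{prop:axioms}
$\Cs(A,\xi)$ is an object of $\Cu^\sim$ with positive cone $\Cu(A)$. Suprema of increasing sequences are those of $\Cu(A_\xi)$. We have $s\ll t$ if and only if $\deg s=\deg t$ and $s\ll t$ in $\Cu(A_\xi)$. The value of a shift at $s\in\Cs(A,\xi)$ depends only on $\deg s$.
\end{prop}

\begin{proof}
The degree preserves suprema, so an increasing sequence of degree $g$ has a supremum of degree $g$ in $\Cu(A_\xi)$. Conversely, let $t$ have degree $g\in\N[X]$, and write it as the supremum of a $\ll$-increasing sequence in $\Cu(A_\xi)$. Since $g$ is compact, almost all terms have degree $g$. This gives (O1), (O2) and the description of $\ll$. The other axioms follow from those for $\Cu(A_\xi)$.

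The positive elements are those of degree zero, and they form $\Cu(J_\xi)=\Cu(A)$. If $\deg s=\deg t$, then $s+\infty y=t+\infty y$ for some $y\in\Cu(A)$, by \ref{prg:cu}(c). This element dominates $s$ and $t$, so every shift agrees on $s$ and $t$.
\end{proof}

\subsection{The \texorpdfstring{$\Cs$}{Cu-sharp}-semigroup as a functor}\label{sec:functor}
Let $\xi:X\to\UU(A)$ and $\eta:Y\to\UU(B)$ be markings. Suppose that a $^*$-homomorphism $\Phi:A_\xi\to B_\eta\otimes\KK(L)$ maps $J_\xi$ into $J_\eta\otimes\KK(L)$. Passing to quotients, it induces a map $\N[X]\to\N[Y]$ on degrees. So $\Cu(\Phi)$ restricts to a morphism $\Phi_*:\Cs(A,\xi)\to\Cs(B,\eta)$.

Let $\phi:A\to B$ be a $^*$-homomorphism, and let $f:X\to Y$ satisfy $[\eta(f(x))]=[\phi(\xi(x))]$ for all $x$. Choose unitaries $w_x$ with $w_xh(\phi(\xi(x)))w_x^*\equiv h(\eta(f(x)))$. Then
\begin{equation}\label{eq:lift}
m\otimes e_{xy}\longmapsto w_x\phi(m)w_y^*\otimes e_{f(x)f(y)}\otimes e_{xy}\qquad(m\in\mathcal A,\ x,y\in X)
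\end{equation}
restricts to a $^*$-homomorphism $\Phi:A_\xi\to B_\eta\otimes\KK(\ell^2X)$ of the above kind.

A \emph{morphism of marked $C^*$-algebras} is a pair $(\phi,f)$ with $\eta\circ f=\phi\circ\xi$. In this case we take $w_x=1$ and put $\Cs(\phi,f):=\Phi_*$.

If $f$ is injective, the last tensor factor in \eqref{eq:lift} can be dropped without changing $\Phi_*$. Indeed, fix $x_0\in X$. Conjugation by the partial isometry $\sum_x1\otimes e_{f(x)f(x)}\otimes e_{x_0x}$, which is a multiplier of $B_\eta\otimes\KK(\ell^2X)$, replaces that factor by $e_{x_0x_0}$. In particular, $\Cs$ preserves identities.

The composite of two maps \eqref{eq:lift} differs from the map for the composite pair only by the corner embedding $e_{xy}\mapsto e_{f(x)f(y)}\otimes e_{xy}$ of the last factor. Hence $\Cs$ is a functor, and it restricts to $\Cu$ on positive cones. For canonical markings we take $f=\phi$ and write $\Cs(\phi)$.

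The next lemma says that repeating a unitary in a marking adds no information.

\begin{lma}\label{lma:base}
Let $\xi$ be a marking of $A$ on $X$, let $f:Y\to X$ be a map with $Y\neq\emptyset$, and let $g\in\N[Y]$. Then $\Cs(\id,f):\Cs(A,\xi\circ f)\to\Cs(A,\xi)$ restricts to an order isomorphism from the elements of degree $g$ onto the elements of degree $f_*g$.
\end{lma}

\begin{proof}
Let $\Phi$ be the map \eqref{eq:lift}, which here is injective. Put
\[
E:=A_\xi\otimes\KK(\ell^2Y)\otimes\KK,\quad I:=J_\xi\otimes\KK(\ell^2Y)\otimes\KK,\quad C:=\Phi(A_{\xi\circ f})\otimes\KK+I.
\]
Then $\Phi(A_{\xi\circ f})\otimes\KK$ is the full corner of $C$ cut out by $\sum_y1\otimes e_{f(y)f(y)}\otimes e_{yy}\otimes1$. So it suffices to study $\Cu(C)\to\Cu(E)$. Write $\pi:E\to E/I$ for the quotient map, and fix a projection $e\in C/I\simeq c_0(Y)\otimes\KK$ of class $g$.

Let $a\in E_+$ have degree $f_*g$. Then $\pi(a)$ has finite spectrum. By functional calculus, without changing $[a]$, we may assume that $\pi(a)$ is a projection. It is conjugate to $e$ by a unitary that is connected to $1$, and therefore lifts. Thus every element of $\Cu(E)$ of degree $f_*g$ is the class of a positive lift of $e$. The same holds for the elements of $\Cu(C)$ of degree $g$. All lifts of $e$ lie in $C$, and surjectivity follows.

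Now let $a,b$ be positive lifts of $e$ with $[a]\leq[b]$ in $\Cu(E)$, and let $0<\epsilon<1$. There is $z\in E$ with $z^*z=(a-\epsilon)_+$ and $zz^*\in\overline{bEb}$. Then $(1-\epsilon)^{-1/2}\pi(z)$ is an isometry in the finite-dimensional algebra $e(E/I)e$, hence an exponential there. So there is a self-adjoint $k\in\overline{bEb}$ such that $z':=\exp(-ik)z$ satisfies $\pi(z')=(1-\epsilon)^{1/2}e$. Therefore $z'\in C$, $z'^*z'=(a-\epsilon)_+$ and $z'z'^*\in C\cap\overline{bEb}=\overline{bCb}$. As $\epsilon$ was arbitrary, $[a]\leq[b]$ in $\Cu(C)$.
\end{proof}

Comparable elements have the same degree, so these order isomorphisms also preserve and reflect $\ll$.

\subsection{Lifts of \texorpdfstring{$^*$}{*}-homomorphisms}
Let $\theta:A\otimes\KK(L)\to B\otimes\KK(L')$ be a $^*$-homomorphism, and let $e\in\KK(L)$ be a rank one projection. View $B\otimes\KK(L')$ as the compact operators on the Hilbert $B$-module $B\otimes L'$. Then
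\[
\EE(\theta):=\overline{\theta(A\otimes e)(B\otimes L')}
\]
is a Hilbert $B$-module on which $A$ acts non-degenerately by compact operators. Using matrix units, the essential submodule of $\theta$, with its left action, is identified with $\EE(\theta)\otimes L$. So up to isomorphism of bimodules, $\EE(\theta)$ does not depend on $e$, and $\EE(\theta'\circ\theta)\simeq\EE(\theta)\otimes_B\EE(\theta')$.

\begin{dfn}
A \emph{lift} of $\phi:A\to B$ is a $^*$-homomorphism $\Phi:A_\xi\to B_\eta\otimes\KK(L)$ such that $\Phi(J_\xi)\subseteq J_\eta\otimes\KK(L)$ and $\EE(\Phi|_{J_\xi})$ is unitarily isomorphic to $\overline{\phi(A)B}$ as a bimodule.
\end{dfn}

The maps \eqref{eq:lift} are lifts of $\phi$, so lifts exist whenever $\eta$ is full. A composite of lifts is a lift of the composite. Unitarily equivalent $^*$-homomorphisms have the same lifts.

\begin{prop}\label{prop:lifts}
If $\xi$ is full, then any two lifts $\Phi,\Psi$ of $\phi$ satisfy $\Phi_*\sim\Psi_*$.
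\end{prop}

\begin{proof}
Enlarging $L$, we may assume that $\Phi$ and $\Psi$ have the same codomain. There is a unitary $v$ between the essential submodules of $\Phi|_{J_\xi}$ and $\Psi|_{J_\xi}$ that intertwines the two actions of $J_\xi$. For $j\in J_\xi$, put $\kappa(j):=v\Phi(j)\in J_\eta\otimes\KK(L)$. For $j,k\in J_\xi$ and $a\in A_\xi$ we have
\begin{gather*}
\kappa(j)^*\kappa(k)=\Phi(j^*k),\qquad\kappa(j)\kappa(k)^*=\Psi(jk^*),\\
\kappa(j)\Phi(a)=\kappa(ja),\qquad\Psi(a)\kappa(j)=\kappa(aj).
\end{gather*}
For the last identity, factor $j=j_1j_2$ in $J_\xi$ and use $\kappa(j)=\Psi(j_1)\kappa(j_2)$.

Let $c:X\times\{1,2\}\to X$ be the projection. The algebra $A_{\xi\circ c}$ consists of the matrices in $M_2(A_\xi)$ whose off-diagonal entries lie in $J_\xi$. By the above identities,
\[
\Theta\begin{pmatrix}a&j\\k&b\end{pmatrix}:=\begin{pmatrix}\Phi(a)&\kappa(j^*)^*\\\kappa(k)&\Psi(b)\end{pmatrix}
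\]
is a $^*$-homomorphism on $A_{\xi\circ c}$. Let $\iota_1,\iota_2:\Cs(A,\xi)\to\Cs(A,\xi\circ c)$ be induced by the two inclusions of $X$. Then $\Theta_*\circ\iota_1=\Phi_*$ and $\Theta_*\circ\iota_2=\Psi_*$. So it suffices to prove that $\iota_1\sim\iota_2$.

Put $\gamma:=\Cs(\id,c)$, so that $\gamma\circ\iota_1=\gamma\circ\iota_2=\id$. For $x\in X$, Proposition \ref{prop:ext}(iii) gives a compact element $r_x\in\Cs(A,\xi)$ of degree $x+x'$. By Lemma \ref{lma:base}, there are compact elements $p_x,q_x$ with $\gamma(p_x)=\gamma(q_x)=r_x$ and
\[
\deg p_x=(x,2)+(x',1),\qquad\deg q_x=(x,1)+(x',1).
\]
For $s$ of degree $\sum_xn_xx$, put $p(s):=\sum_xn_xp_x$ and $q(s):=\sum_xn_xq_x$. This defines shifts $p$ and $q$. The elements $\iota_1(s)+p(s)$ and $\iota_2(s)+q(s)$ have the same degree and the same image under $\gamma$. By Lemma \ref{lma:base}, they are equal.
\end{proof}

\begin{cor}\label{cor:indep}
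If $\xi$ is a full marking of $A$, then $\iota_\xi:=\Cs(\id,\xi):\Cs(A,\xi)\to\Cs(A)$ is an equivalence.
\end{cor}

\begin{proof}
Since $\xi$ is full, there is a lift of $\id_A$ in the opposite direction. Both composites are lifts of $\id_A$, as are the identity maps. Apply Proposition \ref{prop:lifts}.
\end{proof}

\begin{cor}\label{cor:aue}
If $\phi,\psi:A\to B$ are approximately unitarily equivalent, then $\Cs(\phi)\approx\Cs(\psi)$.
\end{cor}

\begin{proof}
Let $(\phi_\lambda)_\lambda$ be a net of unitary conjugates of $\phi$ that converges pointwise to $\psi$. Let $\Psi$ be the lift that defines $\Cs(\psi)$. Apply \eqref{eq:lift} to $\phi_\lambda$ and $f=\psi:\UU(A)\to\UU(B)$, choosing unitaries with $w_{x,\lambda}\to1$ for each $x$, by Lemma \ref{lma:W}. This gives lifts $\Phi_\lambda$ of $\phi$ that converge pointwise to $\Psi$ and act on degrees as $\Psi$ does.

Given finitely many pairs $s'\ll s$, we thus have $(\Phi_\lambda)_*(s')\leq\Psi_*(s)$ and $\Psi_*(s')\leq(\Phi_\lambda)_*(s)$ for large $\lambda$. Finally, $(\Phi_\lambda)_*\sim\Cs(\phi)$ by Proposition \ref{prop:lifts}.
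\end{proof}

\subsection{Continuity of the functor \texorpdfstring{$\Cs$}{Cu-sharp}}
Let $(A_i,\xi_i)$ be an inductive system of marked $C^*$-algebras, with connecting morphisms $(\phi_{ij},f_{ij})$. Its limit is $A:=\varinjlim A_i$, with the induced marking $\xi$ on the set $X:=\varinjlim X_i$. We write $(\phi_i,f_i)$ for the morphisms into the limit.

\begin{proof}[Proof of Theorem \ref{thm:A}]
We check (L1) and (L2) for $\sigma_i:=\Cs(\phi_i,f_i)$. For fixed $i$, consider the algebras $E_{ij}:=(A_j)_{\phi_{ij}\circ\xi_i}$, $j\geq i$, which all have the index set $X_i$. The natural map from $\varinjlim_jE_{ij}$ to $E_i:=A_{\phi_i\circ\xi_i}=A_{\xi\circ f_i}$ is an isomorphism, because it is one on the ideals and on the quotients in \eqref{eq:ext}. So (L1) and (L2) hold for the maps $\Cu(E_{ij})\to\Cu(E_i)$, and these maps preserve degrees.

(L1): Let $s'\ll s$ in $\Cs(A,\xi)$. Their degree is the image of some $g\in\N[X_i]$. By Lemma \ref{lma:base}, they are the images of elements $t'\ll t$ of degree $g$ in $\Cu(E_i)$. Some element of some $\Cu(E_{ij})$ has its image between $t'$ and $t$, and so it has degree $g$. Its image in $\Cs(A_j,\xi_j)$ is as required.

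(L2): Let $t',t,r\in\Cs(A_i,\xi_i)$ satisfy $t'\ll t$ and $\sigma_i(t)\leq\sigma_i(r)$. Since $\N[X]=\varinjlim\N[X_j]$, we may increase $i$ so that $\deg t=\deg r$. By Lemma \ref{lma:base}, the inequality then holds already in $\Cu(E_i)$. So the image of $t'$ lies below that of $r$ in some $\Cu(E_{ij})$, and hence in $\Cs(A_j,\xi_j)$.

This proves continuity for marked algebras. If every $\xi_i$ is canonical, then $\xi$ is full, by continuity of $\K_1$. The canonical morphism of the theorem is then $\iota_\xi$, which is an equivalence by Corollary \ref{cor:indep}.
\end{proof}

\section{Some computations}

\subsection{One-dimensional NCCW complexes}

\begin{prop}\label{prop:nccw}
Let $A$ be a one-dimensional NCCW complex, and let $\xi$ be a marking on a finite set $X$. Then $A_\xi$ is the closure of an increasing sequence of one-dimensional NCCW complexes $C_m$ with $\K_1(C_m)\simeq\K_1(A_\xi)$.
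\end{prop}

\begin{proof}
Write $A$ as in \eqref{eq:nccw}. Since $\K_1(D)=0$, the map $\K_0(F)\simeq\K_1(C_0((0,1),F))\to\K_1(A)$ is onto. By Remark \ref{rmk:classes}, we may therefore assume that $\xi(x)$ equals $1$ over $D$ and that
\[
\xi(x)(t)=e^{2\pi it}q_x+e^{2\pi i(1-t)}q'_x+(1-q_x-q'_x),
\]
where $q_x,q'_x\in F\otimes M_N$ are orthogonal projections.

Put $L:=\ell^2\N\otimes\HH\otimes\ell^2X$ and $P_x:=1\otimes P\otimes e_{xx}$. Let
\[
\widehat D:=D\otimes\KK(L)+\sum_x\C P_x,\qquad\widehat F:=F\otimes\KK(L)+\sum_x\C P_x
\]
be the algebras attached to the constant marking $1$. Extend $\beta_i$ to $\widehat\beta_i:\widehat D\to\widehat F$ by fixing each $P_x$. Consider the norm-continuous path of unitaries
\[
V(t):=\sum_x\big(q_x\otimes W_t+q'_x\otimes W_{1-t}+(1-q_x-q'_x)\otimes1\big)\otimes e_{xx}.
\]
By the definition of $h$, we have $h_x(0)=h_x(1)=P_x$ and
\begin{equation}\label{eq:straight}
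V(t)^*h_x(t)V(t)=P_x+(tq_x+(1-t)q'_x)\otimes e_0\otimes e_{xx}.
\end{equation}
In particular, $\gamma_i:=\Ad(V(i)^*)\circ\widehat\beta_i$ maps $\widehat D$ into $\widehat F$ and commutes with the quotient maps $\pi$ onto $\C^X$.

An element of $A_\xi$ has the form $(f,d)+\sum_x\lambda_xh_x$, with $(f,d)\in A\otimes\KK(L)$. Send it to the pair $\big(V^*(f+\sum_x\lambda_xh_x)V,\ d+\sum_x\lambda_xP_x\big)$. By \eqref{eq:straight}, this identifies $A_\xi$ with
\[
\{(a,b)\in C([0,1],\widehat F)\oplus\widehat D\mid\pi(a(t))=\pi(b)\text{ for all }t,\ \ a(i)=\gamma_i(b)\text{ for }i=0,1\}.
\]

For $m\geq N$, let $R_m\in\KK(L)$ be the projection onto $\C^m\otimes\ell^2\{-m,\dots,m\}\otimes\ell^2X$. It commutes with each $P_x$. Put $K_m:=R_m\KK(L)R_m$ and
\[
\widehat D_m:=D\otimes K_m+\sum_x\C P_x\simeq(D\otimes K_m)\oplus\C^X,
\]
and define $\widehat F_m$ likewise. Since $W_0=1$ and $W_1$ is the shift, we have $\gamma_i(D\otimes K_m)\subseteq F\otimes K_{m+1}$. Together with \eqref{eq:straight}, this gives $\gamma_i(\widehat D_m)\subseteq\widehat F_{m+1}$.

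Let $C_m$ consist of the pairs $(a,b)\in A_\xi$ with $b\in\widehat D_m$ and $a\in C([0,1],\widehat F_{m+1})$. The $\C^X$-component of $a$ is determined by $b$. So $C_m$ is of the form \eqref{eq:nccw}, with $\widehat D_m$ and $F\otimes K_{m+1}$ in place of $D$ and $F$.

To see that $\bigcup_mC_m$ is dense, approximate $(a,b)\in A_\xi$ by $a'\in C([0,1],\widehat F_{m+1})$ and $b'\in\widehat D_m$, keeping their images under $\pi$ equal to $\pi(b)$. Then add to $a'$ the small function $(1-t)(\gamma_0(b')-a'(0))+t(\gamma_1(b')-a'(1))$.

Finally, $C_m\subseteq A_\xi$ is an inclusion of extensions, with ideals $C_0((0,1),F\otimes K_{m+1})\subseteq C_0((0,1),F\otimes\KK(L))$ and quotients $\widehat D_m\subseteq\widehat D$. Both of these inclusions induce isomorphisms in $\K$-theory, so the five lemma applies.
\end{proof}

\begin{thm}\label{thm:inR}
Every $A\in\NN$ has a full marking $\xi$ on a countable set such that $A_\xi\in\RR$.
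\end{thm}

\begin{proof}
The construction of $A_\xi$ involves only $A\otimes\KK$. So we may assume that $A=\varinjlim A_n$, where the $A_n$ are one-dimensional NCCW complexes. Each $\K_1(A_n)$ is finitely generated, and $\K_1(A)=\varinjlim\K_1(A_n)$ is countable.

Hence we can choose inductively finite sets $X_1\subseteq X_2\subseteq\cdots$ and compatible markings $\xi_n:X_n\to\UU(A_n)$ with two properties: the classes of $\xi_n$ generate $\K_1(A_n)$, and every class in $\K_1(A)$ is represented at some stage. The limit marking $\xi$ is full. Comparing ideals and quotients in \eqref{eq:ext}, we get $A_\xi=\varinjlim(A_n)_{\xi_n}$.

By Propositions \ref{prop:ext}(ii) and \ref{prop:nccw}, each $(A_n)_{\xi_n}$ is a sequential limit of one-dimensional NCCW complexes with trivial $\K_1$-group. Theorem \ref{thm:robert} gives $A_\xi\in\RR$.
\end{proof}

\subsection{The case of \texorpdfstring{$C(\T)$}{C(T)}}
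Let $\xi$ be a marking of $C(\T)$, and let $\nu:\N[X]\to\Z$ be the additive map that sends $x$ to the winding number of $\xi(x)$. The part of $\Cs(C(\T),\xi)$ of degree zero is $\Lsc(\T,\N\cup\{\infty\})$, where $\Lsc$ denotes lower semicontinuous functions. The part of degree $g\neq0$ is
\[
\{f\in\Lsc([0,1],\Z\cup\{\infty\})\mid f(1)=f(0)+\nu(g)\},
\]
with pointwise order and addition.

Indeed, by Lemma \ref{lma:base} we may take $X$ finite and use the proof of Proposition \ref{prop:nccw} with $D=F=\C$. For a positive $b\in\widehat F_m\otimes\KK$ of degree $g=\sum_xn_xx$, the quantity $\rho(b):=\rank(R_mb)-\sum_xn_x\rank(R_mP_x)$ does not depend on $m$. By \eqref{eq:straight}, $\gamma_0$ increases $\rho$ by $\sum_xn_x\rank q'_x$, and $\gamma_1$ increases it by $\sum_xn_x\rank q_x$. The Cuntz semigroup of $C_m$ consists of the lower semicontinuous rank functions that satisfy the boundary conditions \cite{APS}. So $\rho$ identifies its part of degree $g$ with an upward closed subset of the displayed set. These subsets exhaust that set as $m\to\infty$, and continuity of $\Cu$ gives the claim.

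\section{Relation of \texorpdfstring{$\Cs$}{Cu-sharp} with existing invariants}

\subsection{Recovering \texorpdfstring{$\Cu_1$}{Cu1}}
Let $A$ have stable rank one. For $x\in\Cu(A)$, let $I_x$ be the ideal of $A$ generated by $x$. We use the picture of \cite[Theorem 4.8]{C1}, in which $\Cu_1(A)$ consists of the pairs $(x,k)$ with $x\in\Cu(A)$ and $k\in\K_1(I_x)$. Here $(x,k)\leq(y,l)$ if $x\leq y$ and $k$ maps to $l$, and sums are formed in $\K_1(I_{x+y})$. The countability hypothesis in that theorem serves only to identify $\K_1(\overline{a(A\otimes\KK)a})$ with $\K_1(I_{[a]})$, which can be done in general by Morita invariance. By \cite[Proposition 3.4]{C1}, $(x,k)\ll(y,l)$ if and only if $(x,k)\leq(y,l)$ and $x\ll y$.

\begin{dfn}
Let $S\in\Cu^\sim$. Consider the monoid of pairs $(x,s)\in S_+\times S$ such that $s\leq s'+\infty x$ for some $s'\ll s$. Write $(x,s)\lesssim(y,t)$ if
\[
x\leq y\quad\text{and}\quad s+p+\infty y=t+q+\infty y\ \text{ for some }p,q\in S_c.
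\]
This is a preorder compatible with addition. Let $H(S)$ be its antisymmetrization, and put $H(\alpha)(x,s):=(\alpha(x),\alpha(s))$.
\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Clearly $H$ is a functor. Let $\alpha\approx\beta$, let $(x,s)$ and $s'$ be as in the definition, and put $y:=\alpha(x)=\beta(x)$. Shifts $p,q$ for the pair $s'\ll s$ give
\[
\alpha(s)+p(s)+\infty y\leq\alpha(s')+p(s)+\infty y\leq\beta(s)+q(s)+\infty y,
\]
and likewise the reverse inequality. So $H(\alpha)=H(\beta)$.

Next, let $\xi$ be a full marking of an algebra $A$ of stable rank one. Put $E:=A_\xi$ and $S:=\Cs(A,\xi)$, so that $S_c=V(E)$. For $x\in\Cu(A)$, let $J_x\subseteq J_\xi$ be the stabilization of $I_x$. By \ref{prg:cu}(c), two elements $s,t$ have the same image in $\Cu(E/J_x)$ exactly when $s+\infty x=t+\infty x$. Also, $(x,s)$ is a pair as in the definition exactly when the image $\bar s$ of $s$ is compact, that is, $\bar s\in V(E/J_x)$. Every element of $V(E/J_x)$ arises in this way, since its preimages in $\Cu(E)$ have compact degree.

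As $\K_1(E)=0$, we have an exact sequence
\[
\K_0(E)\longrightarrow\K_0(E/J_x)\overset{\partial_x}{\longrightarrow}\K_1(I_x)\longrightarrow0.
\]
By Proposition \ref{prop:ext}, Lemma \ref{lma:diff} applies to $E$ with $M=V(E)$, and to $E/J_x$ with $M$ the image of $V(E)$. Hence $\partial_x$ maps $V(E/J_x)$ onto $\K_1(I_x)$. Using cancellation in $V(E/J_x)$, we also get that $\partial_x\bar s=\partial_x\bar t$ if and only if $\bar s+\bar p=\bar t+\bar q$ for some $p,q\in V(E)$. By naturality of the exponential map,
\[
H(S)\longrightarrow\Cu_1(A),\qquad(x,s)\longmapsto(x,\partial_x\bar s)
\]
is therefore an isomorphism of ordered monoids, natural in $(A,\xi)$.

Finally, let $(A_i)_i$ be an inductive system of algebras of stable rank one, with limit $A$. Put $S_i:=\Cs(A_i)$, and let $S=\Cs(A,\xi)$ be the limit found in the proof of Theorem \ref{thm:A}. By the above, $H(S_i)$ and $H(S)$ are $\Cu_1$-semigroups. We check (L1) and (L2) for the maps $H(\sigma_i)$, suppressing the connecting maps.

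(L1): Let $(x,s)\ll(y,t)$ in $H(S)$, with $s'\ll s\leq s'+\infty x$. Choose $z\geq0$ and $s_1\ll s_2\ll s_3$ in some $S_i$ such that $x\leq\sigma_i(z)\leq y$, $s'\leq\sigma_i(s_1)$ and $\sigma_i(s_3)\leq s$. Then $\sigma_i(s_3)\leq\sigma_i(s_1+\infty z)$, so after increasing $i$ we have $s_2\leq s_1+\infty z$. Thus $(z,s_2)\in H(S_i)$. Its image lies between $(x,s)$ and $(y,t)$, because $\sigma_i(s_2)+\infty x=s+\infty x$.

(L2): Let $(x,s)\ll(x_1,s_1)$ and $(y,t)$ be elements of $H(S_i)$ such that the image of $(x_1,s_1)$ lies below that of $(y,t)$. Compact elements lift, by \ref{prg:limits}. So after increasing $i$, we have $x\leq y$ and $\sigma_i(s+p+\infty y)=\sigma_i(t+q+\infty y)$ with $p,q\in(S_i)_c$. Choose $s'\ll s$ with $s\leq s'+\infty y$. At a later stage $s'+p\leq t+q+\infty y$, and hence $s+p+\infty y\leq t+q+\infty y$. The reverse inequality is obtained in the same way. So $(x,s)\leq(y,t)$ at some stage.
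\end{proof}

Composing $H$ with the functors of \cite{C1}, in the form amended in \cite{C2} following \cite{AL}, recovers $\K_1$ and $\K_*$ from $\Cs$ whenever they are recovered from $\Cu_1$.

\subsection{The Hausdorffized unitary Cuntz semigroup}
This invariant, written $\Cu_{\overline\K_1}$, consists of the pairs $(x,k)$ with $k\in\overline\K_1(I_x)$; see \cite{C3,C5}. Here $\overline\K_1$ is the infinite unitary group modulo the closure of its commutator subgroup, defined through the unitization in the non-unital case. The conjecture of \cite{C4} asserts that $\Cu_{\overline\K_1}$ classifies the maps $\phi_u:C(\T)\to B$, $f\mapsto f(u)$, for every unital $\mathrm{AH}_1$-algebra $B$. This includes all unital AI algebras.

Our counterexample starts from the determinant obstruction in $C([0,1],M_{2^\infty})$ found in \cite{C4}, where it is attributed to Robert. We place it in a stable ideal, so that no bounded trace detects it.

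\begin{thm}\label{thm:counter}
The unital AI algebra $B:=(C([0,1],M_{2^\infty})\otimes\KK)^\sim$ contains unitaries $u,v$ such that $\Cu_{\overline\K_1}(\phi_u)=\Cu_{\overline\K_1}(\phi_v)$, but $\Vert zuz^*-v\Vert\geq1$ for every unitary $z\in B$.
\end{thm}

\begin{proof}
Let $w:=\bigotimes_{n\geq1}\diag(1,e^{2\pi i/2^n})\in M_{2^\infty}$. It is the norm limit of matrices in $M_{2^n}$ whose eigenvalues are all the $2^n$-th roots of unity. So its spectral distribution is the Haar measure, and it is approximately unitarily equivalent to $\lambda w$ for every $\lambda\in\T$. Put $p:=1\otimes e_{11}$ and
\[
u(t):=w\otimes e_{11}+(1-p),\qquad v(t):=e^{2\pi it}w\otimes e_{11}+(1-p).
\]
Cuntz comparison in $C([0,1],M_{2^\infty})$ is decided pointwise \cite[Theorem 3.4]{APS}. Hence $\Cu(\phi_u)=\Cu(\phi_v)$.

Let $\chi$ be the character of $B$, and put $I:=\ker\chi$. The image of a non-zero ideal of $C(\T)$ under either map generates $I$ or $B$. Since $I$ is stable, $\chi$ is the only tracial state of $B=I^\sim$. Also $\K_1(B)=0$. By Thomsen's description of $\overline\K_1$ in terms of traces and $\K$-theory \cite[Theorem 3.2]{T}, $\chi$ induces an isomorphism $\overline\K_1(B)\simeq\overline\K_1(\C)$. As $\chi\circ\phi_u=\chi\circ\phi_v$, the two maps agree on $\overline\K_1$ of every ideal. This proves the first assertion.

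Suppose that $\Vert zuz^*-v\Vert<1$. After perturbing $z$ and cutting down to a corner, we may regard $u,v,z$ as smooth unitary paths in $M_N(M_{2^\infty})$ for some $N$. Let $\tau$ be the trace of this algebra with $\tau(p)=1$. Write $zuz^*v^*=e^{2\pi ik}$, with $k$ smooth and self-adjoint and $\Vert k\Vert<1/6$. Put $U(t,s):=e^{2\pi isk(t)}v(t)$ on $[0,1]^2$. For $g\in C(\T)$, consider the $1$-form
\[
\omega_g:=\frac1{2\pi i}\,\tau\big(g(U)U^{-1}dU\big).
\]
It is closed when $g(\lambda)=\lambda^n$ with $n\in\Z$. By density, its integral around the boundary of the square vanishes for every $g$.

The arc $\Gamma:=\{\lambda\in\T\mid|\lambda-1|\geq1\}$ has Haar measure $2/3$. Choose $0\leq g\leq1$, supported in $\Gamma$, with integral $1/2$. The side $s=0$ contributes $1/2$. The side $s=1$ contributes $0$, because there $U=zuz^*$ with $u$ constant.

We have $\Vert(U-1)(1-p)\Vert\leq\Vert U-v\Vert<1$. So in the von Neumann algebra of $\tau$, the spectral projection of $U$ for $\Gamma$ has zero meet with $1-p$. Hence $\tau(g(U))\leq\tau(p)=1$. On the sides $t=0$ and $t=1$ we have $\omega_g=\tau(g(U)k)\,ds$, so each contributes at most $1/6$ in absolute value. This gives $1/2\leq1/3$, a contradiction.
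\end{proof}

\section{Classification}

Let $A\in\NN$, and let $B$ have stable rank one. Fix a marking $\xi:X\to\UU(A)$ as in Theorem \ref{thm:inR}, and let $\eta$ be the canonical marking of $B$. By Proposition \ref{prop:ext}, $B_\eta$ has stable rank one and Corollary \ref{cor:robert} applies to $E=A_\xi$. We first show that nothing was lost by comparing only elements of equal degree.

\begin{lma}\label{lma:full}
Every morphism $\beta:\Cs(A,\xi)\to\Cs(B,\eta)$ extends to a morphism $\Cu(A_\xi)\to\Cu(B_\eta)$.
\end{lma}

\begin{proof}
We apply Lemma \ref{lma:extend} to $S_0:=\Cs(A,\xi)\subseteq\Cu(A_\xi)$. The terms of any $\ll$-increasing sequence in $\Cu(A_\xi)$ have degree in $\N[X]$. In view of Proposition \ref{prop:axioms}, it only remains to show that $\beta$ preserves the relations $\lec$ and $\ll$ of the Cuntz semigroups.

Let $s,t\in S_0$ with $s\lec t$, and let $s'\ll s$ have the same degree as $s$. By \ref{prg:cu}(d), there is $z$ with $s'+z\lec t\lec s+z$. Then $z\in S_0$ and $\deg(s'+z)=\deg t$, so $s'+z\leq t$ in $\Cs(A,\xi)$. Therefore $\beta(s')\lec\beta(s')+\beta(z)\lec\beta(t)$. Taking the supremum over $s'$ gives $\beta(s)\lec\beta(t)$.

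If $s\ll t$ in $\Cu(A_\xi)$, choose $t'\ll t$ of the same degree as $t$ with $s\lec t'$. Then $\beta(s)\lec\beta(t')\ll\beta(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i) By Lemma \ref{lma:full} and Corollary \ref{cor:robert}(i), there is a $^*$-homomorphism $\Phi:A_\xi\to B_\eta\otimes\KK$ such that $\Cu(\Phi)$ extends $\alpha\circ\iota_\xi$. The latter preserves positive cones, so $\Phi(J_\xi)\subseteq J_\eta\otimes\KK$.

The Hilbert $B$-module $\EE:=\EE(\Phi|_{J_\xi})$ is countably generated, with Cuntz class $\alpha([s_A])\leq[b]$. By \S\ref{sec:sr1}, we may identify it with a closed right ideal of $B$. Its compact operators then form a hereditary subalgebra of $B$. So the left action of $A$ is a $^*$-homomorphism $\phi:A\to B$ with $\overline{\phi(A)B}=\EE$. In other words, $\Phi$ is a lift of $\phi$. Proposition \ref{prop:lifts} yields
\[
\alpha\circ\iota_\xi=\Phi_*\sim\Cs(\phi)\circ\iota_\xi.
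\]
Since $\iota_\xi$ is an equivalence, $\alpha\sim\Cs(\phi)$.

(ii) One implication is Corollary \ref{cor:aue}. Suppose that $\Cs(\phi)\approx\Cs(\psi)$. Let $\Phi,\Psi$ be the maps \eqref{eq:lift} for the morphisms $(\phi,\phi\circ\xi)$ and $(\psi,\psi\circ\xi)$. As $X$ is countable, we view them as maps $A_\xi\to B_\eta\otimes\KK$. We have $\Phi_*\approx\Psi_*$.

Fix a finite set $\mathcal F\subseteq J_\xi$ and $\epsilon>0$, and let $G\subseteq\Cu(A_\xi)$ be given by Corollary \ref{cor:robert}(ii). For each $g'\ll g$ in $G$, choose $s'\ll s$ in $\Cs(A,\xi)$ with $g'\lec s'$ and $s\lec g$. Let $p,q$ be shifts that witness $\Phi_*\approx\Psi_*$ on these pairs.

The compact elements $p([h_x])$, $x\in X$, are represented by pairwise orthogonal projections in $B_\eta\otimes\KK$. These define a $^*$-homomorphism $\rho_p:c_0(X)\to B_\eta\otimes\KK$. Define $\rho_q$ likewise. Since shifts depend only on degrees,
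\[
(\Phi\oplus(\rho_p\circ\pi))_*=\Phi_*+p,\qquad(\Psi\oplus(\rho_q\circ\pi))_*=\Psi_*+q.
\]
By the choice of $G$, these two $^*$-homomorphisms are unitarily equivalent within $\epsilon$ on $\mathcal F$. The added summands vanish on $J_\xi$. Hence $\Phi|_{J_\xi}\oplus0$ and $\Psi|_{J_\xi}\oplus0$ are approximately unitarily equivalent, by multipliers of the ideal $M_2(J_\eta\otimes\KK)$.

Write this ideal as $B\otimes\KK(L)$. On the corner $A\otimes e_{11}\otimes e_0\otimes e_{xx}$ of $J_\xi$, the two maps are $\phi\otimes e$ and $\psi\otimes e'$, where $e,e'\in\KK(L)$ are rank one projections. These are conjugate in $B(L)$. So there are unitary multipliers $z_n$ of $B\otimes\KK(L)$ with
\[
z_n(\phi(a)\otimes e)z_n^*\longrightarrow\psi(a)\otimes e\qquad(a\in A).
\]

We finish as in \cite[Proposition 2.3.1]{R}. Let $(a_n)_n$ be an approximate unit of $A$, and define contractions $c_n\in B$ by $c_n\otimes e=(1\otimes e)z_n(\phi(a_n)\otimes e)$. Then $c_n\phi(a)c_n^*\to\psi(a)$ and $c_n^*c_n\phi(a)\to\phi(a)$, whence $|c_n|\phi(a)\to\phi(a)$. By stable rank one, there are unitaries $v_n\in B^\sim$ with $\Vert c_n-v_n|c_n|\Vert\to0$. It follows that $v_n\phi(a)v_n^*\to\psi(a)$ for all $a\in A$.
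\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Necessity follows from Remark \ref{rmk:classes}. Conversely, an isomorphism of ordered monoids preserves suprema and $\ll$. Combining it with Corollary \ref{cor:indep}, we get morphisms $\alpha:\Cs(A)\to\Cs(B)$ and $\beta:\Cs(B)\to\Cs(A)$ that are mutually inverse up to $\sim$ and match $[s_A]$ with $[s_B]$.

Both algebras have stable rank one. By Theorem \ref{thm:C}(i), $\alpha\sim\Cs(\phi)$ and $\beta\sim\Cs(\psi)$ for some $^*$-homomorphisms $\phi,\psi$. By Theorem \ref{thm:C}(ii), $\psi\circ\phi$ and $\phi\circ\psi$ are approximately unitarily equivalent to the identity maps. Elliott's approximate intertwining \cite[Corollary 2.3.4]{Ro} gives an isomorphism $\phi':A\to B$ that is approximately unitarily equivalent to $\phi$. Moreover, $\Cs(\phi')\approx\alpha$ by Corollary \ref{cor:aue}.
\end{proof}

\end{document}
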